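\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,esint}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Green's functions for periodic Stokes systems]{Sharp expansions of Green's functions for periodic Stokes systems in $C^{1,\mathrm{Dini}}$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish asymptotic expansions of the Green's functions $(G_\e,\Pi_\e)$ of a periodic Stokes system, and of their derivatives, in every bounded $C^{1,\mathrm{Dini}}$ domain in $\R^d$, $d\ge2$. The error is $O(\e)$ for $G_\e$. For the gradient and the pressure it carries one logarithm, which is present only near the boundary. The earlier expansions of Gu and Zhuge require $C^{1,1}$, $C^{2,\eta}$ or $C^{3,\eta}$ boundaries, and lose two or three logarithms for the gradient and the pressure. The main tool is a new family of correctors adapted to the boundary. For $d\ge3$, examples show that the Dini condition cannot be weakened, that no bounded correctors remove the logarithm, and that the Dirichlet correctors give only the rate $\e^\eta$ or worse in some $C^{1,\eta}$ domains.
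\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

This paper determines how much boundary regularity is needed to homogenize the Green's functions of a periodic Stokes system at the linear rate, and how large the error is. In a bounded domain $\Omega\subset\R^d$, $d\ge2$, we study the problem
\begin{equation}\label{DP}
\left\{\begin{aligned}
\cL_\e u_\e+\nabla p_\e&=F+\dv h&&\text{in }\Omega,\\
\dv u_\e&=g-\textstyle\fint_\Omega g&&\text{in }\Omega,\\
u_\e&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\qquad\quad\int_\Omega p_\e=0,
\end{equation}
where $\cL_\e=-\dv(A(x/\e)\nabla)$ and $0<\e\le1$. Repeated indices are summed. The real tensor $A=(a_{ij}^{\alpha\beta})$ is always subject to three conditions:
\begin{itemize}
\item Ellipticity: $\mu|\xi|^2\le a_{ij}^{\alpha\beta}(y)\xi_i^\alpha\xi_j^\beta\le\mu^{-1}|\xi|^2$ for some $\mu>0$ and all $\xi\in\R^{d\times d}$.
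\item Periodicity: $A(y+z)=A(y)$ for $z\in\mathbb Z^d$.
\item Smoothness: $A\in C^{0,\lambda}(\R^d)$ for some $\lambda\in(0,1)$.
\end{itemize}
The subscript $0$ refers to the homogenized operator $\cL_0=-\dv(\widehat A\nabla)$, and a star to the adjoint tensor $A^*$. We write $(\chi,\pi)$ for the periodic correctors, see \eqref{cell}, and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. The Green's function $(G_\e(\cdot,y),\Pi_\e(\cdot,y))$ solves \eqref{DP} with $h=0$, $g=0$ and a unit point force at $y$.

Expansions of Green's functions in homogenization rest on the regularity theory of Avellaneda and Lin \cite{AL}, who also introduced the Dirichlet correctors. For Stokes systems these are the solutions $(\Phi_{\e,j}^\beta,\Lambda_{\e,j}^\beta)$ of the homogeneous system whose velocities have the same divergence and boundary values as $P_j^\beta=x_je_\beta$. We take $\int_\Omega\Lambda_\e=0$. For elliptic systems, Kenig, Lin and Shen \cite{KLS} obtained the rate $\e$ for $G_\e$ in $C^{1,1}$ domains. With one logarithm, they expanded $\nabla_xG_\e$ in $C^{2,\eta}$ domains and $\nabla_x\nabla_yG_\e$ in $C^{3,\eta}$ domains.

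Gu and Zhuge \cite{GZ} treated Stokes systems with $d\ge3$ in the same three classes of domains. Their main theorem gives \eqref{main1} below in $C^{1,1}$ domains, and
\begin{equation}\label{old}
|\nabla_xG_\e(x,y)-\nabla\Phi_\e(x)\nabla_xG_0(x,y)|\le\frac{C\e\,(\ln[\e^{-1}|x-y|+2])^2}{|x-y|^d}
\end{equation}
in $C^{2,\eta}$ domains. They have the same error for pressure differences, and a third logarithm for the pressure itself. Later expansions include those of Agne \cite{Ag} for Stokes systems in half-spaces and of Wang \cite{W} for parabolic systems in $C^{1,1}$ and $C^{2,1}$ domains.

We call $\Omega$ a $C^{1,\omega}$ domain if it lies locally above graphs whose gradients have modulus of continuity $C\omega$, where $\omega$ is concave and nondecreasing with $\omega(0+)=0$. It is a $C^{1,\mathrm{Dini}}$ domain if moreover $\int_0^1\omega(t)\,dt/t<\infty$. In such domains $\nabla^2G_0$ may be unbounded at the boundary, and the Dirichlet correctors have to be replaced.

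\begin{definition}\label{def}
Let $(W^k_\e,Q^k_\e)$, $1\le k\le N$, solve \eqref{DP} with $h=0$ and fixed data $F^k,g^k\in C_c^\infty(\Omega)$. Extend the unit normal $n$ continuously to $\overline\Omega$, and let $H(x)$ be the $d\times N$ matrix with columns $\nabla W_0^k(x)n(x)$. By Lemma \ref{span}, the data can be chosen so that $H$ has rank $d$ in a strip $\{\delta\le r_1\}$. Put $H^+=H^T(HH^T)^{-1}$. For $E\in\R^{d\times d}$ let $a=H^+(x)En(x)\in\R^N$ in the strip, and $a=0$ elsewhere. The \emph{adapted correctors} are the linear maps
\begin{align*}
\Psi_\e(x)E&=\big(I+\nabla\chi(x/\e)\big)\big(E-a_k\nabla W_0^k(x)\big)+a_k\nabla W_\e^k(x),\\
\Theta_\e(x)E&=\pi(x/\e)\big(E-a_k\nabla W_0^k(x)\big)+a_k\big(Q_\e^k(x)-Q_0^k(x)\big).
\end{align*}
\end{definition}

These maps do not depend on the pole $y$. They are uniformly bounded, and differ from $I+\nabla\chi(x/\e)$ and $\pi(x/\e)$ by $O(\e/\delta(x))$; see \eqref{NM}. We can now state the main result.

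\begin{theorem}\label{main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^{1,\mathrm{Dini}}$ domain. For distinct $x,y\in\Omega$ the following hold, with $C$ independent of $\e$, $x$ and $y$.
\begin{enumerate}
\item[(i)] The velocity satisfies
\begin{equation}\label{main1}
|G_\e(x,y)-G_0(x,y)|\le\frac{C\e}{|x-y|^{d-1}}.
\end{equation}
\item[(ii)] The gradient and the pressure satisfy
\begin{equation}\label{main2}
\begin{aligned}
|\nabla_xG_\e-\Psi_\e(x)\nabla_xG_0|&+|\Pi_\e-\Pi_0-\Theta_\e(x)\nabla_xG_0|\\
&\le\frac{C\e}{|x-y|^d}\ln\Big(2+\frac{|x-y|}{\e+\delta(x)}\Big).
\end{aligned}
\end{equation}
\item[(iii)] Regard $\Pi_0$ and the rows of $G_0$ as vector fields in $y$, and put $\widetilde\nabla_y=\Psi_\e^*(y)\nabla_y$. Then
\begin{equation}\label{main3}
\begin{aligned}
|\nabla_x\nabla_yG_\e-\Psi_\e(x)\nabla_x\widetilde\nabla_yG_0|&+|\nabla_y\Pi_\e-\widetilde\nabla_y\Pi_0-\Theta_\e(x)\nabla_x\widetilde\nabla_yG_0|\\
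&\le\frac{C\e}{|x-y|^{d+1}}\ln\Big(2+\frac{|x-y|}{\e+\min\{\delta(x),\delta(y)\}}\Big).
\end{aligned}
\end{equation}
\item[(iv)] If $\Omega$ is $C^{2,\eta}$ for some $\eta\in(0,1)$, then \eqref{main2} and \eqref{main3} also hold with $\nabla\Phi_\e,\Lambda_\e,\nabla\Phi^*_\e$ in place of $\Psi_\e,\Theta_\e,\Psi^*_\e$.
\end{enumerate}
\end{theorem}

Part (iv) improves \eqref{old} under its own hypotheses. One logarithm remains, and none when $\delta(x)\ge c|x-y|$. The pressure is expanded pointwise, with no difference or average subtracted. As far as we know, parts (i)--(iii) have no published counterpart in $C^{1,\eta}$ domains, even for elliptic systems. The next theorem shows that they are optimal when $d\ge3$; we do not address optimality in the plane.

\begin{theorem}\label{sharp}
Let $d\ge3$. There is a smooth symmetric tensor $A$ with the following properties.
\begin{enumerate}
\item[(a)] If $\int_0^1\omega(t)\,dt/t=\infty$, there is a bounded $C^{1,\omega}$ domain in which
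\[
\e^{-1}\sup_{x\ne y}|x-y|^{d-1}|G_\e(x,y)-G_0(x,y)|\to\infty\quad\text{as }\e\to0.
\]
\item[(b)] For every integer $m\ge3$ there are a bounded $C^m$ domain with $0\in\partial\Omega$ and a constant $c>0$ such that, for small $\e$ and \emph{all} linear maps $\Psi,\Theta$,
\begin{align*}
\sup_{|y|\ge c}|\nabla_xG_\e-\Psi\nabla_xG_0|(0,y)&\ge c\,\e\ln(1/\e),\\
\sup_{|y|\ge c}|\Pi_\e-\Pi_0-\Theta\nabla_xG_0|(0,y)&\ge c\,\e\ln(1/\e).
\end{align*}
There is a $C^\infty$ domain in which the same holds with $\ln\ln(1/\e)$ in place of $\ln(1/\e)$.
\item[(c)] For every $\eta\in(0,1)$ there are a bounded $C^{1,\eta}$ domain and $c>0$ such that, for small $\e$,
\[
\sup_{|x-y|\ge c}|\nabla_xG_\e(x,y)-\nabla\Phi_\e(x)\nabla_xG_0(x,y)|\ge c\,\e^\eta .
\]
\end{enumerate}
\end{theorem}

The kernels are continuous in $x$ up to the boundary. Hence (b) shows that no bounded correctors can reduce the logarithm in \eqref{main2}.

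As an application of Theorem \ref{main}, we prove in Theorem \ref{Lq} that
\begin{equation}\label{rate}
\|\nabla u_\e-\Psi_\e\nabla u_0\|_{L^q(\Omega)}+\|p_\e-p_0-\Theta_\e\nabla u_0\|_{L^q(\Omega)}\le C_q\,\e\|F\|_{L^q(\Omega)}
\end{equation}
for $1<q<\infty$, when $h=0$ and $g=0$. The corresponding estimate in \cite{GZ} needs a $C^{2,\eta}$ domain and loses $8|\frac12-\frac1q|$ powers of the logarithm.

Let us explain the idea of the proof. At a point where $\nabla u_0$ vanishes linearly, each dyadic scale contributes only $O(\e)$ to the homogenization error (Lemma \ref{key}). In a smooth domain one reaches this situation by subtracting an affine function, and this leads to the Dirichlet correctors. In a Dini domain we subtract a combination of the solutions $W_0^k$. The difference still vanishes on the boundary, and such a solution vanishes to second order at any boundary point where its gradient is zero. This is a Stokes version of the higher order boundary Harnack principle of De Silva and Savin \cite{DS}; see \cite{JV,KZ} for scalar equations in Dini domains. To obtain pointwise estimates for the pressure, we work throughout with solutions of constant divergence, a class which is stable under duality.

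Correctors attached to special homogenized solutions were used at corners by Josien, Raithel and Sch\"affner \cite{JRS}. The use of duality for (i), and the passage from (ii) to (iii), follow \cite{KLS,GZ}. We also need uniform Lipschitz and pressure estimates. These are known in $C^{1,\eta}$ domains \cite{GX,GZ}. For Dini domains, see \cite{Z} for elliptic systems and \cite{CD1,CD2} for Stokes systems with fixed $\e$. We prove the version needed here, by approximation at every scale in the spirit of \cite{AS}.

Section 2 fixes notation and recalls the two-scale expansion. Sections 3 and 4 contain the uniform estimates for solutions and for Green's functions. Theorem \ref{main} is proved in Sections 5--7, and Theorem \ref{sharp} in Section 8.

\section{Preliminaries}

Until Section 8, $\Omega$ is a bounded $C^{1,\mathrm{Dini}}$ domain. Near any boundary point, after a rigid motion, $\Omega=\{z_d>\psi(z')\}$ with $\psi(0)=0$ and $|\nabla\psi(z')|\le\omega(|z'|)$. We enlarge $\omega$ so that $\omega(t)\ge t^\lambda$.

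For $x\in\overline\Omega$ let $D_r=D_r(x)=\Omega\cap B_r(x)$ and $\Delta_r=\partial\Omega\cap B_r(x)$. If $r_0\le1$ is small and $r\le r_0$, then $D_r$ is star-shaped with respect to a ball of radius $cr$. Thus the rescaled sets $r^{-1}D_r$ are uniformly Lipschitz. We write
\[
\|f\|_D=\Big(\fint_D|f|^2\Big)^{1/2},\qquad J(u,p)=(\nabla u,p),\qquad f^\e(x)=f(x/\e),
\]
and call $J(u,p)$ the \emph{jet} of $(u,p)$. Every result below also applies to $A^*$.

For $\e\ge0$, an \emph{$\e$-solution} in $D_r$ is a pair $(u,p)\in H^1\times L^2$ with
\begin{equation}\label{sol}
\cL_\e u+\nabla p=0\ \text{ and }\ \dv u=\text{constant}\ \text{ in }D_r,\qquad u=0\ \text{ on }\Delta_r .
\end{equation}
Testing with an interior bump bounds the constant by $Cr^{-1}\|u\|_{D_r}$. Caccioppoli's inequality \cite[Theorem 6.2]{GS} and the solvability of the divergence equation therefore give
\begin{equation}\label{cacc}
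\|\nabla u\|_{D_{r/2}}\le Cr^{-1}\|u\|_{D_r},\qquad \Big\|p-\fint_{D_r}p\Big\|_{D_r}\le C\|\nabla u\|_{D_r}.
\end{equation}

For $r\le r_0$, choose a ball $B$ of radius $cr$ with $4B\subset D_{r/4}(x)$. Choose $\varphi_{x,r}\in C_c^\infty(B)$ with integral $1$ and $|\nabla^k\varphi_{x,r}|\le C_kr^{-d-k}$. We measure errors by the seminorm
\[
\cE_{x,r}(u,p)=\|u\|_{L^\infty(D_{r/2}(x))}+r\Big|\int p\,\varphi_{x,r}\Big|.
\]

We use the classical local regularity theory for Stokes systems; see \cite{GM}. With $C^{0,\lambda}$ coefficients and data $h,g$, the jet has $C^{0,\lambda}$ estimates in the interior and at a $C^{1,\lambda}$ boundary. With constant coefficients, the higher order Schauder and $W^{2,q}$ estimates hold in the interior and at a flat boundary, and the $C^{2,\eta}$ estimate holds at a $C^{2,\eta}$ boundary.

For $f=(h,g)$, let $S_\e f$ be the solution of \eqref{DP} with $F=0$, and let $T_\e f$ be its jet. By \cite[Theorem 1.4]{GS}, which holds in $C^1$ domains,
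\begin{equation}\label{W1q}
\|T_\e f\|_{L^q(\Omega)}\le C_q\|f\|_{L^q(\Omega)},\qquad1<q<\infty .
\end{equation}
Testing the direct and adjoint problems with each other gives $\int T_\e f\cdot f'=\int f\cdot T_\e^*f'$.

The correctors are the periodic solutions with mean zero of
\begin{equation}\label{cell}
\cL_1(\chi_j^\beta+P_j^\beta)+\nabla\pi_j^\beta=0,\qquad\dv\chi_j^\beta=0 .
\end{equation}
Both $\nabla\chi$ and $\pi$ are $C^{0,\lambda}$. The tensor $\widehat A$ is the mean of $A+A\nabla\chi$. It is elliptic, and $\widehat{A^*}=(\widehat A)^*$ \cite[Section 2]{GS}. Put
\[
\cM^\e(E,q)=\big(E+(\nabla\chi)^\e E,\ q+\pi^\e E\big),\qquad \cN_\e(E,q)=(\Psi_\e E,\ q+\Theta_\e E).
\]

\begin{lemma}\label{two}
Let $u_0$ be $C^2$ in an open set and let $0\le\theta\le1$ be smooth. Set
\[
Z=\theta\nabla u_0,\qquad\hat u=u_0+\e\chi^\e Z,\qquad\hat p=p_0+\pi^\e Z .
\]
Then $\cL_\e\hat u+\nabla\hat p=\cL_0u_0+\nabla p_0+\dv h$ and $\dv\hat u=\dv u_0+g$, where the \emph{residual} $f=(h,g)$ satisfies
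\begin{equation}\label{res}
|f|+\e|\nabla Z|+|J(\hat u,\hat p)-\cM^\e J(u_0,p_0)|\le C(1-\theta+\e|\nabla\theta|)|\nabla u_0|+C\e\theta|\nabla^2u_0|.
\end{equation}
On open sets where $\theta=1$ we have $f=\e\mathcal B^\e\nabla^2u_0$, for a fixed periodic $C^{0,\lambda}$ tensor $\mathcal B$.
\end{lemma}

\begin{proof}
The tensor $b_{ij}^{\alpha\beta}=a_{ij}^{\alpha\beta}+a_{ik}^{\alpha\gamma}\partial_k\chi_j^{\gamma\beta}-\delta_{i\alpha}\pi_j^\beta-\widehat a_{ij}^{\alpha\beta}$ has mean zero, and $\partial_ib_{ij}=0$ by \eqref{cell}. Hence $b_{ij}=\partial_k\Sigma_{kij}$, where $\Sigma_{kij}=\Delta^{-1}(\partial_kb_{ij}-\partial_ib_{kj})$ is periodic, $C^{1,\lambda}$ and antisymmetric in $k,i$. We compute
\[
A^\e\nabla\hat u-\hat pI=\widehat A\nabla u_0-p_0I+(1-\theta)(A^\e-\widehat A)\nabla u_0+b^\e Z+\e A^\e\chi^\e\nabla Z .
\]
By antisymmetry, $\dv(b^\e Z)=-\e\dv(\Sigma^\e\nabla Z)$. So we may take
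\[
h=(\theta-1)(A^\e-\widehat A)\nabla u_0+\e(\Sigma^\e-A^\e\chi^\e)\nabla Z,\qquad g=\e\chi^\e\cdot\nabla Z .\qedhere
\]
\end{proof}

\section{Uniform Regularity}

We begin with the cases in which no homogenization takes place. Define
\[
\kappa(t)=1+\int_{\min\{t,1\}}^1\frac{\omega(s)}{s^2}\,ds .
\]
This function is nonincreasing, and $\int_0^1\kappa=1+\int_0^1\omega(s)\,ds/s<\infty$.

\begin{lemma}\label{dini}
Let $r_0$ be small, $r\le r_0$ and $x\in\overline\Omega$. Assume that $\e=0$ or $\e\ge r$. Let $(u,p)$ satisfy \eqref{sol} in $D_r(x)$, but with a Lipschitz force $F$ on the right of the first equation. Let $J$ be its jet.
\begin{enumerate}
\item[(i)] $J$ is continuous up to $\Delta_r$, and $|J(x)|\le C(\|J\|_{D_r}+r\|F\|_\infty)$.
\item[(ii)] If $\e=0$ and $x\in\Omega$, then
\[
|\nabla^2u(x)|\le Cr^{-1}\kappa(\delta(x)/r)\big(\|\nabla u\|_{D_r}+r\|F\|_\infty+r^2\|\nabla F\|_\infty\big).
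\]
\item[(iii)] If $\e=0$, $F=0$, $x\in\partial\Omega$ and $\nabla u(x)=0$, then $|\nabla u(z)|\le Cr^{-1}|z-x|\,\|\nabla u\|_{D_r}$ in $D_{r/2}$.
\item[(iv)] If $x\in\partial\Omega$, every vector in $\R^d$ equals $\partial_nu(x)$ for some $0$-solution in $D_{r_0}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Step 1: Approximation at a boundary point. Let $x=0\in\partial\Omega$. Put $(\tilde u,\tilde p)(z)=(u,p)(z',z_d+\psi(z'))$, with jet $\tilde J$. Let $B_k^+$ be the upper half-ball of radius $\rho_k=2^{-k-1}r$, and
\[
m_k=\min_{c\in\R}\|\tilde J-(0,c)\|_{B_k^+}+r\|F\|_\infty .
\]
Set $\omega_k=\omega(\rho_k)$ if $\e=0$ and $F=0$, and $\omega_k=\omega(2^{-k})$ otherwise. Then $\sum\omega_k\le C$. In the first case the sum tends to $0$ with $r_0$.

Freeze the coefficients at $0$. For every $c$, the pair $(\tilde u,\tilde p)$ solves the frozen system in $B_k^+$ with force $\tilde F+\dv h$ and divergence $g+\text{constant}$, where
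\[
|h|+|g|\le C\omega_k(|\nabla\tilde u|+|\tilde p-c|).
\]
Take the best $c$, and subtract the solution of the frozen problem \eqref{DP} in $B_k^+$ with data $\tilde F,h,g$. What remains solves the homogeneous frozen system, has constant divergence and vanishes on the flat side. By the energy estimate, its jet $J_k$ satisfies $\|\tilde J-J_k\|_{B_k^+}\le C\omega_km_k$.

Since $m_{k+1}\le Cm_k$, regularity at a flat boundary gives
\begin{equation}\label{tel}
|J_{k+1}-J_k|+\rho_k|\nabla(J_{k+1}-J_k)|\le C\omega_km_k\quad\text{in }B_{k+2}^+ .
\end{equation}
It also gives $|J_0-(0,c)|+r|\nabla J_0|\le Cm_0$ in $B_1^+$, where $c$ is the mean of $\tilde p$ on $B_0^+$. Summing the gradients, we get
\begin{equation}\label{exc}
\|\tilde J-J_k(0)\|_{B_{k+1}^+}\le C2^{-k}\Big(m_0+\sum_{j\le k}2^j\omega_jm_j\Big).
\end{equation}
By \eqref{tel} and \eqref{exc}, $m_{k+1}\le Cm_0+C\sum_{j\le k}\omega_jm_j$. The discrete Gronwall inequality gives $m_k\le Cm_0$. Hence $J_k(0)$ converges to a limit $J_*(x)$, and
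\begin{equation}\label{lim}
\|\tilde J-J_*(x)\|_{B_{k+1}^+}\le C2^{-k}m_0+C\sum_{j\ge0}\min\{1,2^{j-k}\}\,\omega_jm_j .
\end{equation}

Step 2: Proof of (i) and (ii). The right side of \eqref{lim} tends to $0$, locally uniformly in the boundary point. So $J_*$ is continuous on $\Delta_r$. Let $\hat z$ denote a boundary point nearest to $z$. Subtract from $(u,p)$ an affine field and a constant with jet $J_*(\hat z)$, and apply the interior Schauder estimate in $B_{\delta(z)/2}(z)$. This shows that $J(z)-J_*(\hat z)\to0$ locally uniformly as $\delta(z)\to0$. Thus $J$ is continuous up to $\Delta_r$.

If $\delta(x)\ge r/100$, the bounds in (i) and (ii) are interior estimates. Otherwise apply Step 1 in $D_{r/2}(\hat x)$. For $x\in\partial\Omega$ this gives (i) at once. For $x\in\Omega$, choose $k$ with $4\delta(x)\le\rho_{k+1}<8\delta(x)$. By \eqref{exc} and $m_j\le Cm_0$,
\[
\|J-J_k(0)\|_{B_{\delta(x)/2}(x)}\le Cm_0\,2^{-k}\sum_{j\le k}2^j\omega(2^{-j})\le Cm_0\,\frac{\delta(x)}r\,\kappa\Big(\frac{\delta(x)}r\Big).
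\]
Also $|J_k(0)|\le C(\|J\|_{D_r}+m_0)$ and $m_0\le C(\|\nabla u\|_{D_r}+r\|F\|_\infty)$. The interior estimates in $B_{\delta(x)/2}(x)$ now give (i) and, after subtraction of an affine field, (ii).

Step 3: Proof of (iii). Here $J_*(x)=(0,c)$, so $m_{k+1}$ is bounded by the right side of \eqref{lim}. For $\sigma>0$, the number $X=\sup_km_k/(2^{-k}+\sigma)$ is finite. Since
\[
\min\{1,2^{j-k}\}(2^{-j}+\sigma)\le2^{-k}+\sigma,
\]
we have $X\le Cm_0+CX\sum\omega_j$. For small $r_0$ the last term is absorbed. Letting $\sigma\to0$ gives $m_k\le C2^{-k}m_0$. Now (iii) follows from (i), applied in $D_{|z-x|}(z)$.

Step 4: Proof of (iv). For $\xi\in\R^d$, take the $0$-solution in $D_{r_0}$ that equals $(z_d-\psi(z'))\xi$ on $\partial D_{r_0}$ and has pressure of mean zero. Its divergence is fixed by compatibility. The energy estimate gives $\|\tilde J-(\xi\otimes e_d,0)\|_{B_0^+}\le C\omega_0|\xi|$. Hence $|J_0(0)-(\xi\otimes e_d,0)|\le C\omega_0|\xi|$, and \eqref{tel} yields
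\[
|\partial_du(0)-\xi|\le C|\xi|\sum\omega_k\le|\xi|/2 .
\]
So the linear map $\xi\mapsto\partial_du(0)$ is onto.
\end{proof}

\begin{theorem}\label{lip}
Let $\e\ge0$ and $r\le r_0$. The jet $J$ of an $\e$-solution in $D_r(x)$ satisfies $\sup_{D_{r/2}}|J|\le C\|J\|_{D_r}$. In particular, by \eqref{cacc}, every $\e$-solution in $D_{r/2}(x)$ satisfies
\begin{equation}\label{lipE}
\sup_{D_{r/8}(x)}|J(u,p)|\le Cr^{-1}\cE_{x,r}(u,p).
\end{equation}
\end{theorem}

\begin{proof}
It suffices to bound $|J(x)|$. By Lemma \ref{dini} we may assume $0<\e<r$.

Step 1: We show that for some $\gamma>0$ and every $\rho\in[\e,r]$ there is a $0$-solution $(v,q)$ in $D=D_{\rho/2}$ with $\|\nabla v\|_D\le C\|\nabla u\|_{D_\rho}$ and
\begin{equation}\label{appr}
\rho^{-1}\|u-v\|_D+\|J-\cM^\e J(v,q)\|_D\le C(\e/\rho)^\gamma\|\nabla u\|_{D_\rho}.
\end{equation}
Scale so that $\rho=1$ and $\|\nabla u\|_{D_1}=1$. Let $v$ have the same divergence as $u$ and the same values on $\partial D$. Meyers' estimate holds in Lipschitz domains, by Caccioppoli's inequality and Gehring's lemma. Applied to $u$ and then to $v-u$, it bounds $\nabla v$ in $L^{2+\sigma}(D)$ for some $\sigma>0$.

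Use Lemma \ref{two} for $(v,q)$. Take $\theta=0$ within distance $\sqrt\e$ of $\partial D$, $\theta=1$ beyond distance $2\sqrt\e$, and $|\nabla\theta|\le C\e^{-1/2}$. By H\"older's inequality and interior estimates, the right side of \eqref{res} has $L^2$ norm at most $C\e^\gamma$. Since $u-\hat v\in H_0^1(D)$, the energy estimate gives \eqref{appr} after a constant is added to $q$.

Step 2: Let $\rho_k=8^{-k}r$, $m_k=\|J\|_{D_{\rho_k}}$ and $e_k=(\e/\rho_k)^\gamma$. As long as $\rho_k\ge\e$, let $(v_k,q_k)$ be given by Step 1, with jet $J_k$. The first term of \eqref{appr} and \eqref{cacc} bound $\nabla(v_k-v_{k-1})$ on $D_{\rho_k/4}$. The second term then bounds $q_k-q_{k-1}$, because $\pi$ is bounded. By Lemma \ref{dini}(i),
\[
\sup_{D_{\rho_{k+1}}}|J_k-J_{k-1}|\le C(e_km_k+e_{k-1}m_{k-1}),\qquad\sup_{D_{\rho_1}}|J_0|\le Cm_0 .
\]
Therefore $m_{k+1}\le Cm_0+C\sum_{j\le k}e_jm_j$. As $\sum e_j\le C$, we get $m_k\le Cm_0$ up to the first $k$ with $\rho_k<\e$. At that scale Lemma \ref{dini}(i) applies.
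\end{proof}

\section{Estimates of Green's Functions}

The Green's functions exist in $C^1$ domains, by \cite{CL} for $d\ge3$ and \cite{CK} for $d=2$; see also \cite{CD2}. They satisfy $G_\e^*(x,y)=G_\e(y,x)^T$. If $h=0$ and $g=0$, the solution of \eqref{DP} is $\int(G_\e,\Pi_\e)(x,y)F(y)\,dy$. Write $\cG_\e=(\nabla_xG_\e,\Pi_\e)$. For bounded $f$, the velocity $w^*$ of $S_\e^*f$ is
\begin{equation}\label{rep}
w^*(y)=-\int_\Omega\cG_\e(z,y)\cdot f(z)\,dz .
\end{equation}

\begin{theorem}\label{green}
Let $\e\ge0$, let $f$ be bounded, and let $w$ be the velocity of $S_\e f$. Then
\begin{align}
\|T_\e f\|_{D_t(x)}&\le C\|f\|_{D_{2t}(x)}+C\int_{\Omega\setminus D_{2t}(x)}\frac{|f(z)|}{|x-z|^d}\,dz,\label{K1}\\
|w(x)|&\le C\int_\Omega\frac{\min\{\delta(x),|x-z|\}}{|x-z|^d}|f(z)|\,dz,\label{K2}\\
|\cG_\e(x,y)|&\le\frac{C\min\{\delta(y),|x-y|\}}{|x-y|^d},\qquad|\nabla_y\cG_\e(x,y)|\le\frac C{|x-y|^d}.\label{K3}
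\end{align}
The components of $\nabla_y(G_\e,\Pi_\e)(\cdot,y)$ are $\e$-solutions away from $y$.
\end{theorem}

\begin{proof}
Let $\rho=c|x-z|$ with $c$ small, and suppose first that $f$ is supported in $D_\rho(z)$. If $f'$ is supported in $D_{2\rho}(x)$, then $S_\e^*f'$ is an adjoint $\e$-solution in $D_{2\rho}(z)$. By Theorem \ref{lip}, $|T_\e^*f'|\le C\rho^{-d/2}\|f'\|_{L^2}$ in $D_\rho(z)$. Duality gives $\|T_\e f\|_{D_{2\rho}(x)}\le C\rho^{-d}\|f\|_{L^1}$, and Theorem \ref{lip} gives the same bound for $|T_\e f(x)|$. Splitting a general $f$ into such pieces, we obtain
\begin{equation}\label{K0}
|T_\e f(x)|\le C\int_\Omega\frac{|f(z)|}{|x-z|^d}\,dz\quad\text{if $f$ vanishes near }x .
\end{equation}
Together with the $L^2$ bound for $T_\e$, this proves \eqref{K1}.

For \eqref{K2}, again take $f$ supported in $D_\rho(z)$, and integrate \eqref{K0} along a segment from $x$ to $\partial\Omega$. If $|x-z|\ge2\delta(x)$, use the shortest segment. Otherwise use the ray from $x$ pointing away from $z$. This proves \eqref{K2} for $f$ vanishing near $x$. The part of $f$ in $B_t(x)$ contributes $o(1)$ to $w(x)$ as $t\to0$, by \eqref{W1q} with $q>d$.

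The first bound in \eqref{K3} follows from \eqref{rep} and the adjoint form of \eqref{K2}. By \eqref{rep} and \eqref{K0}, the difference quotients of $\cG_\e(z,y)$ in $y$ are $O(|z-y|^{-d})$ away from $y$, and converge weakly there. They are jets of $\e$-solutions, so they converge locally uniformly. This proves the remaining claims.
\end{proof}

\section{Asymptotic Expansion of $G_\e$}

From now on Lemma \ref{two} is used with a fixed cutoff. It satisfies $\theta=0$ for $\delta\le\e$, $\theta=1$ for $\delta\ge2\e$, and $|\nabla\theta|\le C/\e$.

\subsection{Estimates of the Residual}

\begin{lemma}\label{carl}
Let $f$ be bounded and supported in a ball of radius $\rho$. Suppose that $|f|\le Mk(\delta)$, where $k(a)=\mathbf 1_{\{a\le2\e\}}+\e\rho^{-1}\kappa(a/\rho)$. Then
\begin{equation}\label{carl1}
\int_{D_t(x)}|f|\le C\e M\min\{t,\rho\}^{d-1}\quad\text{for all $x$ and }t,
\end{equation}
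and $\cE_{x,t}(S_\e f)\le C\e M$ for all $x\in\overline\Omega$ and $t\le r_0$.
\end{lemma}

\begin{proof}
The function $k$ is nonincreasing and $\int_0^\rho k\le C\e$. Hence $k(a)\le C\e/\min\{a,\rho\}$. The set $D_t(x)\cap\{\delta<a\}$ has measure at most $Ct^{d-1}\min\{a,t\}$. So $\int_{D_t(x)}k(\delta)\le Ct^{d-1}\int_0^tk$, which gives \eqref{carl1}.

In \eqref{K2}, the region $|z-x|<\delta(x)/2$ contributes at most $CMk(\delta(x)/2)\min\{\delta(x),\rho\}\le C\e M$. By \eqref{carl1}, the annulus $|z-x|\approx2^j\delta(x)$ contributes at most $C2^{-j}\e M$. Thus the velocity of $S_\e f$ is bounded by $C\e M$.

Finally, let $B$ be a ball of radius $a$ with $4B\subset\Omega$. Since $d\ge2$,
\[
\|f\|_{2B}\le CMk(2a)\min\{1,\rho/a\}^{d/2}\le C\e M/a .
\]
By \eqref{K1} and \eqref{carl1}, $\|T_\e f\|_B\le C\e M/a$. This bounds the pressure term in $\cE_{x,t}$.
\end{proof}

As $\pi$ has mean zero, it is the divergence of a bounded periodic field. Hence
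\begin{equation}\label{pi}
\Big|\int\pi^\e Z\varphi\Big|\le C\e\int|\nabla(Z\varphi)|\quad\text{if $Z\varphi$ has compact support}.
\end{equation}

\begin{lemma}\label{local}
Let $r\le r_0$. Suppose that in $D_{r/2}(x)$ we have $\cL_0u_0+\nabla p_0=0$, $\dv u_0$ is constant, $|\nabla u_0|\le M$ and $|\nabla^2u_0|\le Mr^{-1}\kappa(\delta/r)$. Extend the residual $f$ by zero outside $D_{r/2}(x)$, and put
\[
(u^\sharp,p^\sharp)=(\hat u,\hat p)-S_\e f .
\]
Then $\cL_\e u^\sharp+\nabla p^\sharp=0$ and $\dv u^\sharp$ is constant in $D_{r/2}$, $u^\sharp=u_0$ on $\Delta_{r/2}$, and $\cE_{x,r}(u^\sharp-u_0,p^\sharp-p_0)\le C\e M$.
\end{lemma}

\begin{proof}
The equations follow from Lemma \ref{two}. By \eqref{res}, both $f$ and $\e\nabla Z$ are bounded by $CMk(\delta)$ with $\rho=r$. Lemma \ref{carl} controls $S_\e f$, while \eqref{pi} and \eqref{carl1} give $\cE_{x,r}(\e\chi^\e Z,\pi^\e Z)\le C\e M$.
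\end{proof}

\begin{lemma}\label{global}
Let $r\le\operatorname{diam}\Omega$. Let $F$ and $g$ vanish outside $D_r(y)$, let $g$ vanish where $\delta<cr$, and assume
\[
r|F|+r^2|\nabla F|+|g|+r|\nabla g|+r^2|\nabla^2g|\le M\quad\text{in }\Omega .
\]
Then the solutions of \eqref{DP} with $h=0$ satisfy $|\nabla u_0|\le CM$ and
\[
\cE_{x,t}(u_\e-u_0,p_\e-p_0)\le C\e M\quad\text{for all }x\in\overline\Omega,\ t\le r_0 .
\]
Likewise, $\cE_{x,t}(\Phi_{\e,j}^\beta-P_j^\beta,\Lambda_{\e,j}^\beta)\le C\e$.
\end{lemma}

\begin{proof}
For $z\in\Omega$ put $\rho=r+|z-y|$, and let $c'$ be small. Using \eqref{K3} for $F$ and \eqref{K1} for $g$, we find $\|\nabla u_0\|_{D_{c'\rho}(z)}\le CM(r/\rho)^{d-1}$. The set $D_{c'\rho}(z)$ either misses the support of $g$ or is an interior ball. So Lemma \ref{dini} or the interior estimates give
\begin{equation}\label{decay}
|\nabla u_0(z)|\le CM(r/\rho)^{d-1},\qquad|\nabla^2u_0(z)|\le CM(r/\rho)^{d-1}\rho^{-1}\kappa(\delta(z)/\rho).
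\end{equation}
By Lemma \ref{two} and uniqueness,
\begin{equation}\label{ident}
(u_\e,p_\e)=(\hat u,\hat p)-S_\e f-\Big(0,\fint_\Omega\pi^\e Z\Big).
\end{equation}
Split $f$ and $\e\nabla Z$ according to $2^jr\le\rho<2^{j+1}r$. The $j$th pieces satisfy the hypothesis of Lemma \ref{carl} with constant $CM2^{-j(d-1)}$. We sum over $j$, and use \eqref{pi} with $\varphi=\varphi_{x,t}$ and with $\varphi=1$. This gives the estimate. For the Dirichlet correctors, use \eqref{ident} with $(u_0,p_0)=(P_j^\beta,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i)}
Integrating \eqref{K3} along a ray from $x$ pointing away from $y$, we see that
\[
K=\sup_{x\ne y}|x-y|^{d-1}|G_\e(x,y)-G_0(x,y)|
\]
is finite. Fix $x$, $y$ and a unit vector $e$, and let $r=c|x-y|$ with $c$ small. Put $v_\e=G_\e^*(\cdot,x)e$. By \eqref{K3} and Lemma \ref{dini}(ii), Lemma \ref{local} applies to $v_0$ in $D_{r/2}(y)$. It gives an adjoint $\e$-solution $v^\sharp$ with $|v^\sharp-v_0|\le C\e r^{1-d}$.

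The difference $V=v_\e-v^\sharp$ is an adjoint $\e$-solution. By Theorem \ref{lip} and \eqref{cacc},
\[
|V|+r|\nabla V|\le C(K+\e)r^{1-d}\quad\text{in }D_{r/8}(y).
\]
Let $\zeta\in C_c^\infty(B_{r/8}(y))$ be a nonnegative cutoff equal to $1$ on $B_{r/16}(y)$. Apply Lemma \ref{global} with $F=\zeta V$, $g=0$ and $M=C(K+\e)r^{2-d}$. We obtain
\[
\int\zeta|V|^2=e\cdot(u_\e-u_0)(x)-\int F\cdot(v^\sharp-v_0)\le C\e(K+\e)r^{2-d}.
\]
Theorem \ref{lip} and \eqref{cacc} also give $|V(y)|\le C\|V\|_{D_{r/16}(y)}$. So $|V(y)|\le C\sqrt{\e(K+\e)}\,r^{1-d}$. Taking the supremum over $x$, $y$ and $e$, we get $K\le C\e+C\sqrt{\e(K+\e)}$. Hence $K\le C\e$. \qed

\medskip
There is a companion bound for the pressure. Let $w_\e$ be the velocity of $S_\e^*(0,\varphi_{x,r})$. By \eqref{rep},
\begin{equation}\label{avg}
\int\Pi_\e(z,y)\varphi_{x,r}(z)\,dz=-w_\e(y),
\end{equation}
and Lemma \ref{global} applies to $w_\e$ with $M=Cr^{-d}$. Combining this with \eqref{main1}, we have
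\begin{equation}\label{EG}
\cE_{x,r}\big((G_\e-G_0)(\cdot,y),(\Pi_\e-\Pi_0)(\cdot,y)\big)\le C\e r^{1-d}
\end{equation}
for $x\in\overline\Omega$ and $r\le\min\{r_0,|x-y|\}$.

\section{Asymptotic Expansions of $\nabla_xG_\e$ and $\Pi_\e$}

\subsection{Adapted Correctors}
We first justify Definition \ref{def}.

\begin{lemma}\label{span}
There are finitely many data $F^k,g^k\in C_c^\infty(\Omega)$ such that the vectors $\partial_nW_0^k(x)$ span $\R^d$ at every $x\in\partial\Omega$.
\end{lemma}

\begin{proof}
Fix $x\in\partial\Omega$. The vectors $\partial_nW_0(x)$ produced by data in $C_c^\infty(\Omega)$ form a subspace $Y\subset\R^d$. Let $(u,p)$ be a $0$-solution in $D_{r_0}(x)$, and let $\zeta\in C_c^\infty(B_{r_0}(x))$ equal $1$ near $x$. Up to a constant in the pressure, $(\zeta u,\zeta p)$ solves the homogenized problem \eqref{DP} with $L^2$ data $F,h,g$ that vanish near $x$. Here $g$ is $\dv(\zeta u)$ minus the constant $\dv u$.

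Approximate these data in $L^2$ by functions in $C_c^\infty(\Omega)$ that vanish in a fixed neighborhood of $x$, and include $\dv h$ in the force. By the energy estimate and Theorem \ref{lip}, the normal derivatives at $x$ converge. Hence $\partial_nu(x)\in Y$, and Lemma \ref{dini}(iv) gives $Y=\R^d$. The gradients are continuous on $\overline\Omega$, so the lemma follows by compactness of $\partial\Omega$.
\end{proof}

Fix $r_1\le r_0/4$ so small that these data vanish in $\{\delta<5r_1\}$ and, in the operator norm,
\begin{equation}\label{HH}
|H(x)H^+(\hat x)-I|\le1/2\quad\text{whenever }\delta(x)\le r_1 .
\end{equation}
In this strip $H^+$ is bounded, and so is $J(W_\e^k,Q_\e^k)$ by Theorem \ref{lip}. Put
\[
\ell(x,r)=\ln\Big(2+\frac r{\e+\delta(x)}\Big).
\]
The next lemma is the central estimate.

\begin{lemma}\label{key}
Let $x\in\Omega$, $r\le r_0$ and $s=\min\{r,\e+\delta(x)\}$. In $D_r(x)$, suppose that $\cL_\e u_\e+\nabla p_\e=0=\cL_0u_0+\nabla p_0$, that both divergences are constant, and that
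\[
|\nabla u_0(z)|\le K(s+|z-x|).
\]
Suppose also that $u_\e=u_0$ on $\Delta_r$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $u_0=0$ on $\Delta_r$;
\item[(b)] $\Omega$ is $C^{2,\eta}$ and $|\nabla^2u_0|\le K$ in $D_r$.
\end{enumerate}
Then
\[
|J(u_\e,p_\e)-\cM^\e J(u_0,p_0)|(x)\le CX,\qquad X=r^{-1}\cE_{x,r}(u_\e-u_0,p_\e-p_0)+K\e\,\ell(x,r).
\]
\end{lemma}

\begin{proof}
Step 1: An estimate in the mean. Let $s\le\rho\le r$. In $D_{\rho/2}$ we have $|\nabla u_0|\le2K\rho$ and $|\nabla^2u_0|\le CK\kappa(\delta/\rho)$. In case (a) the second bound is Lemma \ref{dini}(ii). By \eqref{res} and \eqref{carl1}, the residual satisfies
\begin{equation}\label{scale}
\int_{D_{\rho/2}}|f|\le CK\e\rho^d,\qquad s\le\rho\le r .
\end{equation}

Put $t=s/16$. We claim that $|f|\le CK\e$ in $D_{2t}$. If $\delta(x)\ge4\e$, then $B_{s/2}(x)\subset\Omega$, and interior estimates give
\begin{equation}\label{far}
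\theta=1,\qquad|\nabla^2u_0|+s|\nabla^3u_0|\le CK\qquad\text{in }B_{2t}(x).
\end{equation}
If $\delta(x)<4\e$, then $s\le5\e$. As $\theta$ vanishes for $\delta\le\e$, we have
\begin{equation}\label{near}
|\nabla u_0|+\e\theta|\nabla^2u_0|\le CK\e\qquad\text{in }D_{2t}.
\end{equation}
In both cases the claim follows from \eqref{res}.

Let $(u^\sharp,p^\sharp)$ be given by Lemma \ref{local} with $M=CKr$. Then $(u_\e-u^\sharp,p_\e-p^\sharp)$ is an $\e$-solution in $D_{r/2}$. By \eqref{lipE}, its jet is at most $CX$ in $D_{r/8}$. By \eqref{K1}, \eqref{scale} and the claim, $\|T_\e f\|_{D_t}\le CK\e\ln(2+r/s)\le CX$. Hence
\begin{equation}\label{mean}
\|R\|_{D_t}\le CX,\qquad\text{where }R=J(u_\e-\hat u,p_\e-\hat p).
\end{equation}

Step 2: The case $\delta(x)<4\e$. By \eqref{mean} and \eqref{near}, $\|J(u_\e-u_0,p_\e-p_0)\|_{D_t}\le CX$. It suffices to bound this jet at $x$, because $|\nabla u_0(x)|\le CK\e$.

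In case (a), subtract $\fint_{D_t}p_0$ from both pressures. By \eqref{cacc}, both jets then have norm at most $CX$ on $D_t$, and Theorem \ref{lip} applies to each. In case (b), the difference vanishes on $\Delta_t$ and solves the system for $\cL_\e$ with $h=(A^\e-\widehat A)\nabla u_0$. As $t\le\e$, we have $\|h\|_{L^\infty(D_t)}+t^\lambda[h]_{C^{0,\lambda}(D_t)}\le CK\e$. The Schauder estimate in $D_t$ gives the result.

Step 3: The case $\delta(x)\ge4\e$. In $B_t=B_t(x)$ write $f=f_1+f_2$, where $f_1(z)=\e\mathcal B(z/\e)\nabla^2u_0(x)$. Solve the Stokes system with data $f_1$ on the torus $\R^d/\e\mathbb Z^d$, normalized as in \eqref{DP}. By the Schauder estimate, the jet $J_1$ of the solution is bounded by $CK\e$.

By \eqref{far}, $|f_2(z)|\le CK\e|z-x|/s$. Extend $f_2$ by zero outside $B_t$. Then \eqref{K1} gives $\|T_\e f_2\|_{B_a(x)}\le CK\e$ for every $a\le t$.

Now $R+J_1+T_\e f_2$ is the jet of an $\e$-solution in $B_t$, of norm at most $CX$. By Theorem \ref{lip} it is bounded by $CX$ in $B_{t/2}$. Thus $\|R\|_{B_a(x)}\le CX$ for $a\le t/2$, and letting $a\to0$ gives $|R(x)|\le CX$. The lemma follows from \eqref{res} and \eqref{far}.
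\end{proof}

If $\delta(x)\le r_1$, apply Lemmas \ref{key} and \ref{global} to $(W_\e^k,Q_\e^k)$ with $r=\delta(x)$ and $K=C/r$. Together with the boundedness of these jets, this gives
\begin{equation}\label{NM}
|\cN_\e(x)-\cM^\e(x)|\le C\min\{1,\e/\delta(x)\}.
\end{equation}
For $\delta(x)>r_1$ the left side is zero.

\begin{theorem}\label{point}
Let $x\in\Omega$ and $r\le r_1$. In $D_{4r}(x)$, let $(u_\e,p_\e)$ be an $\e$-solution and let $(u_0,p_0)$ be a $0$-solution with $|\nabla u_0|\le M$. Then
\[
|J(u_\e,p_\e)-\cN_\e J(u_0,p_0)|(x)\le\frac Cr\Big\{\cE_{x,r}(u_\e-u_0,p_\e-p_0)+\e M\ell(x,r)\Big\}.
\]
If $\Omega$ is $C^{2,\eta}$, the same holds with $(\nabla\Phi_\e,\Lambda_\e)$ in place of $(\Psi_\e,\Theta_\e)$.
\end{theorem}

\begin{proof}
If $\delta(x)\ge r/4$, use Lemma \ref{key} with $K=4M/r$, and \eqref{NM}. Assume now that $\delta(x)<r/4$. Let $a=H^+(x)\nabla u_0(x)n(x)$, so that $|a|\le CM$, and put
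\[
(u'_\e,p'_\e)=(u_\e,p_\e)-a_k(W_\e^k,Q_\e^k),\qquad(u'_0,p'_0)=(u_0,p_0)-a_k(W_0^k,Q_0^k).
\]
Then $\nabla u_0'(x)n(x)=0$, and the quantity to be estimated is $|J(u'_\e,p'_\e)-\cM^\e J(u'_0,p'_0)|(x)$. By Lemma \ref{global}, passing to the primed pairs changes $\cE_{x,r}$ by at most $C\e M$. In view of Lemma \ref{key}(a), it remains to prove
\begin{equation}\label{van}
|\nabla u_0'(z)|\le CMr^{-1}\big(\delta(x)+|z-x|\big)\quad\text{in }D_r(x).
\end{equation}

Let $\xi=\partial_nu_0'(\hat x)$, $b=H^+(\hat x)\xi$ and $v=u_0'-b_kW_0^k$. Then $v$ is the velocity of a $0$-solution in $D_{3r}(\hat x)$, with $|\nabla v|\le CM$. Its normal and tangential derivatives vanish at $\hat x$. By Lemma \ref{dini}(iii), $|\nabla v(z)|\le CM|z-\hat x|/r$ in $D_r(x)$. In particular,
\[
|H(x)H^+(\hat x)\xi|=|\nabla v(x)n(x)|\le CM\delta(x)/r .
\]
By \eqref{HH}, $|b|\le C|\xi|\le CM\delta(x)/r$. This proves \eqref{van}.

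If $\Omega$ is $C^{2,\eta}$, then $|\nabla^2u_0|\le CM/r$ in $D_r(x)$. Let $E=\nabla u_0(x)$. Subtract $E_j^\beta(\Phi_{\e,j}^\beta,\Lambda_{\e,j}^\beta)$ from $(u_\e,p_\e)$, and $E_j^\beta(P_j^\beta,0)$ from $(u_0,p_0)$. The new velocities agree on $\Delta_r$, and the homogenized one has zero gradient at $x$. Lemma \ref{key}(b) with $K=CM/r$ and Lemma \ref{global} give the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main} (ii)}
Let $r=c|x-y|$ with $c$ small. Apply Theorem \ref{point} to the columns of $(G_\e,\Pi_\e)(\cdot,y)$ and $(G_0,\Pi_0)(\cdot,y)$. By \eqref{K3} we may take $M=Cr^{1-d}$, and \eqref{EG} bounds $\cE_{x,r}$. This proves \eqref{main2}, as well as its version in part (iv). \qed

\begin{theorem}\label{Lq}
Let $1<q<\infty$ and $F\in L^q(\Omega;\R^d)$. The solutions of \eqref{DP} with $h=0$ and $g=0$ satisfy \eqref{rate}.
\end{theorem}

\begin{proof}
Write $\mathcal RF=J(u_\e,p_\e)-\cN_\e J(u_0,p_0)$. Cover $\Omega$ by balls $B=B_t(y)$ with $t=\delta(y)/16$, whose doubles have bounded overlap. Fix $0<\sigma<1/q$. For $x\in B$, \eqref{main2} gives
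\[
|\mathcal R(F\mathbf 1_{\Omega\setminus2B})(x)|\le C\e\int k(x,z)|F(z)|\,dz,\qquad k(x,z)=\frac{|x-z|^{\sigma-d}}{\delta(x)^\sigma}\,\mathbf 1_{\{|x-z|\ge c\delta(x)\}}.
\]
On the support of $k$ we have $\delta(x)+\delta(z)\le C|x-z|$. Also $\int_{D_\rho}\delta^{-a}\le C\rho^{d-a}$ for $0<a<1$. Summing over dyadic annuli, we get
\[
\int k(x,z)\delta(z)^{-1/q}dz\le C\delta(x)^{-1/q},\qquad\int k(x,z)\delta(x)^{-1/q'}dx\le C\delta(z)^{-1/q'}.
\]
By Schur's test, $k$ defines a bounded operator on $L^q$.

It remains to show that $\|\mathcal RF\|_{L^q(B)}\le C\e\|F\|_{L^q}$ for $F\in C_c^\infty(2B)$. Put $M=t^{1-d/q}\|F\|_{L^q}$. By \eqref{K3} and the interior $W^{2,q}$ estimate,
\[
t^{-1}\|\nabla u_0\|_{L^q(3B)}+\|\nabla^2u_0\|_{L^q(3B)}\le C\|F\|_{L^q}.
\]
So the right side of \eqref{res} is $O(\e\|F\|_{L^q})$ in $L^q(3B)$. By \eqref{NM} and \eqref{W1q}, the same is true of $(\cN_\e-\cM^\e)J(u_0,p_0)$ and $T_\e(f\mathbf 1_{3B})$. Outside $3B$, \eqref{decay} holds with $r=t$. Hence \eqref{K0} and \eqref{carl1} give $|T_\e(f\mathbf 1_{\Omega\setminus3B})|\le C\e M/t$ in $B$. Finally, $|\fint_\Omega\pi^\e Z|\le C\e M$ by \eqref{pi}. The claim follows from \eqref{ident}.
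\end{proof}

\section{Asymptotic Expansions of $\nabla_x\nabla_yG_\e$ and $\nabla_y\Pi_\e$}

\begin{proof}[Proof of Theorem \ref{main} (iii) and (iv)]
Fix $x,y$ and let $r=c|x-y|$ with $c$ small. As functions of $z\in D_{4r}(x)$, consider the components of
\[
(u_\e,p_\e)=\nabla_y(G_\e,\Pi_\e)(z,y),\qquad(u_0,p_0)=\widetilde\nabla_y(G_0,\Pi_0)(z,y).
\]
By Theorem \ref{green}, these are $\e$-solutions and $0$-solutions, and $|\nabla u_0|\le Cr^{-d}$. Since $G_\e(z,y)=G_\e^*(y,z)^T$, the adjoint form of \eqref{main2} gives $|u_\e-u_0|\le C\e r^{-d}\ell(y,r)$.

Differentiating \eqref{avg}, we find
\[
\int(p_\e-p_0)\varphi_{x,r}=-\big(\nabla w_\e(y)-\Psi_\e^*(y)\nabla w_0(y)\big).
\]
Here $w_\e$ and $w_0$ are velocities of adjoint solutions in $D_{4r}(y)$. By Lemma \ref{global} with $M=Cr^{-d}$ and Theorem \ref{point} at $y$, the right side is $O(\e r^{-d-1}\ell(y,r))$. Hence
\[
\cE_{x,r}(u_\e-u_0,p_\e-p_0)\le C\e r^{-d}\ell(y,r),
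\]
and Theorem \ref{point} at $x$ yields \eqref{main3}. In a $C^{2,\eta}$ domain the same argument applies to the Dirichlet correctors, because $|\nabla\Phi_\e^*|\le C$. Indeed, Lemma \ref{key}(b) with $r=\min\{\e,r_0\}$ and $K=C/r$, together with Lemma \ref{global}, gives this bound.
\end{proof}

\section{Sharpness of the Expansions}

\subsection{A Laminated Medium}
Let $d\ge3$, $\chi_0(t)=(1-\cos2\pi t)/(4\pi)$ and $b=1+\chi_0'\in[\frac12,\frac32]$. Start from the identity tensor $\delta_{ij}\delta_{\alpha\beta}$ and change two entries:
\[
a_{11}^{33}(y)=b(y_2),\qquad a_{22}^{33}(y)=1/b(y_2).
\]
The only nonzero corrector is $\chi_2^3=\chi_0(y_2)e_3$, up to a constant, and the homogenized tensor is the identity. To obtain $A$, add the constant tensor
\[
\nu(\delta_{i\alpha}\delta_{j2}\delta_{\beta3}+\delta_{j\beta}\delta_{i2}\delta_{\alpha3}),\qquad\nu=1/(4d).
\]
This preserves symmetry and ellipticity. For solutions of constant divergence, it leaves the velocity unchanged and adds $\nu\partial_2u^3$ to the pressure. The same constant tensor is therefore added to $\widehat A$.

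Let $X_\e(x)=(x_1,x_2+\e\chi_0(x_2/\e))$. If $v$ is harmonic in a planar domain, then
\begin{equation}\label{exact}
U_\e[v]=(v\circ X_\e)\,e_3,\qquad\text{with pressure }\nu\,\partial_2(v\circ X_\e),
\end{equation}
is a divergence-free solution for $\cL_\e$. Indeed, $\partial_1(b^\e\partial_1)+\partial_2((1/b^\e)\partial_2)$ maps $v\circ X_\e$ to $b^\e(\Delta v)\circ X_\e$.

In each example, $\Omega$ agrees near $0$ with $\{x_2>\psi(x_1)\}$, where $\psi(0)=\psi'(0)=0$, and is closed up with the same regularity.

\begin{lemma}\label{force}
Near the origin of the plane, let $\phi$ be harmonic above the graph of $\psi$ and vanish continuously on it. Suppose that $\phi$ is $C^1$ up to the graph except possibly at $0$, and that $|\nabla\phi|\le C|x|^{-1/4}$. Then there is $F\in L^2(\Omega)$, vanishing near $0$, for which the homogenized solution of \eqref{DP} with $h=0$, $g=0$ equals $(\phi e_3,\nu\partial_2\phi)$ near $0$.
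\end{lemma}

\begin{proof}
Let $\Xi=\int_{\psi(x_1)}^{x_2}\phi(x_1,s)\,ds$, and let $\phi^*$ be a harmonic conjugate of $\phi$. Then $\partial_2\Xi=\phi$ and $\partial_1\Xi=\phi^*(x_1,x_2)-\phi^*(x_1,\psi(x_1))$, so $\Xi\in H^2$. Take $\zeta\in C_c^\infty(\R^d)$ with small support and equal to $1$ near $0$. Put
\[
u_0=\partial_2(\zeta\Xi)e_3-\partial_3(\zeta\Xi)e_2=\zeta\phi e_3+\Xi\,(\partial_2\zeta\,e_3-\partial_3\zeta\,e_2).
\]
This field is divergence free and lies in $H_0^1(\Omega)$. Take $p_0=\nu\partial_2u_0^3$ and $F=-\Delta u_0$.
\end{proof}

Below, $(u_\e,p_\e)$ is the solution of \eqref{DP} with this force. Since $F$ is integrable and vanishes near $0$, a lower bound near $0$ for the error of $(u_\e,p_\e)$ implies the corresponding lower bound for the kernels.

\subsection{Proof of Theorem \ref{sharp}}

\emph{Part (a).} Let $\psi(t)=-\int_0^{|t|}\omega$, and let $\phi$ be positive, harmonic and zero on the graph. Comparison with a sector gives $\phi\le C|x|^{3/4}$. Concavity of $\omega$ gives $|\psi''(t)|\le\omega(|t|)/|t|$, so $|\nabla\phi|\le C|x|^{-1/4}$ by scaling. Thus Lemma \ref{force} applies.

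As $\psi$ is concave, Hopf's lemma gives $\phi(t,0)\ge c|\psi(t)|\ge c|t|\omega(|t|)$. The Poisson formula in a half-disc then yields
\[
\frac{\phi(0,s)}s\ge c\int_s^c\frac{\omega(t)}t\,dt\to\infty\quad\text{as }s\to0 .
\]
So $\partial_2\phi$ is unbounded near $0$.

Suppose that $|u_\e-u_0|\le C_0\e$ near $0$ along a sequence $\e\to0$. Fix an interior point $z$ there. Near $z$, the solution $u_\e-U_\e[\phi]$ is $O_z(\e)$. By the interior Lipschitz estimate, its oscillation on $B_\e(z)$ is $O_z(\e^2)$. On this ball,
\[
U_\e[\phi]-u_0=\e\chi_0(x_2/\e)\,\partial_2\phi(z)\,e_3+O_z(\e^2).
\]
Comparing oscillations gives $|\partial_2\phi(z)|\le4\pi C_0$. This is a contradiction.

\medskip
\emph{Part (b).} Let $\psi=0$ for $t\le0$. For small $t>0$ let $\psi(t)=t^{m+1}$ or $\psi(t)=e^{-1/t}$. The boundary then crosses the layers on one side of $0$ only. The resulting lack of cancellation is of the kind familiar from Hilbert transforms along curves \cite{NW}.

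Near $0$, map the region above the graph conformally into the upper half-plane by $g$. Let the graph go to the real axis, with $g(0)=0$ and $g'(0)=1$. By the Kellogg--Warschawski theorem, $g$ is $C^2$ up to the graph. Put $\phi=\frac12\operatorname{Im}g^2$. Then $\phi$ vanishes on the graph and $\nabla\phi=(x_2,x_1)+O(|x|^2)$.

The map $X_\e$ sends the graph of $\psi$ to the graph of $\psi_\e=\psi+\e\chi_0(\psi/\e)$, and $\psi\le\psi_\e\le\min\{2\psi,\psi+\e/6\}$. For a small fixed $a$, we therefore have $\phi(t,\psi_\e(t))=0$ for $-a<t\le0$, and
\begin{equation}\label{bdry}
\tfrac12\,t\,\e\,\chi_0(\psi(t)/\e)\le\phi(t,\psi_\e(t))\le C\e\quad\text{for }0<t<a .
\end{equation}
Let $v$ be the bounded harmonic function in $\{|x_1|<a,\ \psi_\e(x_1)<x_2<a\}$ that equals $\phi$ on the bottom and $0$ on the other sides. Then $0\le v\le C\e$ and $v(0)=0$.

The field $U_\e[\phi-v]$, with its pressure \eqref{exact}, is an $\e$-solution in $D_r(0)$ for a small fixed $r$. It differs from $(u_0,p_0)$ by $O(\e)$ in the seminorm $\cE_{0,r}$; for the pressure, integrate by parts. By \eqref{EG}, the same is true of $(u_\e,p_\e)$. As $b(0)=1$, \eqref{lipE} gives
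\begin{equation}\label{at0}
\partial_2u_\e^3(0)=-\partial_2v(0)+O(\e),\qquad p_\e(0)=-\nu\,\partial_2v(0)+O(\e).
\end{equation}

We now bound $\partial_2v(0)$ from below. Let
\[
I_\e=\big\{0<t<a/4:\ \psi(t)/\e\in\mathbb Z+[\tfrac13,\tfrac23]\big\}.
\]
We may assume $|\psi'|\le1$. If $t\in I_\e$, then $t\ge\e/3$, and \eqref{bdry} gives $v\ge c\e t$ on the part of the bottom where $|x_1-t|\le\e/12$. The graphs are uniformly Lipschitz, so this arc has harmonic measure at least $c$ at the point $(t,\psi(t)+\e)$. Hence $v(t,\psi(t)+\e)\ge c\e t$.

The function $v(\cdot+\e e_2)$ is nonnegative and harmonic in a fixed $C^2$ domain whose boundary contains the graph of $\psi$ over $|t|<a/2$. The Poisson kernel of that domain, with pole $\e e_2$, is at least $c\e t^{-2}$ at $(t,\psi(t))$ for $t\in I_\e$. So $v(0,2\e)\ge c\e^2\int_{I_\e}dt/t$. Harnack's inequality in the disc of radius $2\e$ about $(0,2\e)$ then gives
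\[
\partial_2v(0)\ge\frac{v(0,2\e)}{4\e}\ge c\,\e\int_{I_\e}\frac{dt}t .
\]
The function $s\mapsto\ln\psi^{-1}(\e s)$ is concave and increasing. Its increment over $[j+\frac13,j+\frac23]$ is therefore at least one third of its increment over $[j+1,j+2]$. Summing over $j\ge0$, we obtain
\[
\int_{I_\e}\frac{dt}t\ge\frac13\ln\frac1{\psi^{-1}(\e)}-C .
\]
The logarithm equals $\frac1{m+1}\ln(1/\e)$ or $\ln\ln(1/\e)$. Since $\nabla u_0(0)=0$ and $p_0(0)=0$, \eqref{at0} proves (b) for all $\Psi$ and $\Theta$.

\medskip
\emph{Part (c).} Let $\phi=x_2+\phi_1$, where $\phi_1=\operatorname{Re}(x_2-ix_1)^{1+\eta}$ in the cone $\{x_2>-|x_1|\}$. By the implicit function theorem, the zero set of $\phi$ near $0$ is the graph of a $C^{1,\eta}$ function $\psi$ with $|\psi(t)|\le C|t|^{1+\eta}$. Apply Lemma \ref{force}.

By \eqref{exact}, $\Phi_{\e,1}^3=x_1e_3$. Also $w=\Phi_{\e,2}^3-(x_2+\e\chi_0(x_2/\e))e_3$ is a divergence-free solution in $\Omega$, with $|w(z)|\le C\min\{\e,|z|^{1+\eta}\}$ on $\partial\Omega$. Let $\Gamma$ be a circle in the half-plane $\{y_2>0\}$ of the $(y_1,y_2)$-plane. For $x\in\e\Gamma$ and $z\in\partial\Omega$ we have $|x-z|\ge c|z|$. Green's formula and \eqref{K3} give
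\[
|w(x)|\le C\e\int_{\partial\Omega}\frac{\min\{\e,|z|^{1+\eta}\}}{|z|^d}\,dS(z)=o(\e).
\]

Near $0$, the third row of $\nabla u_\e-\nabla\Phi_\e\nabla u_0$ is
\[
E=\nabla(u_\e^3-\phi)-\partial_2\phi\,\nabla\big(\e\chi_0(x_2/\e)+w^3\big).
\]
Integrating by parts along the closed curve $\e\Gamma$ and rescaling, we find
\[
\oint_{\e\Gamma}E\cdot dx=\e^{1+\eta}\Big(\oint_\Gamma\chi_0(y_2)\,d(\partial_2\phi_1)+o(1)\Big).
\]
Up to sign, the last integral is the integral of $\chi_0'(y_2)\,\partial_1\partial_2\phi_1$ over the enclosed disc. It is nonzero for a suitable $\Gamma$. Hence $\sup_{\e\Gamma}|E|\ge c\e^\eta$, which proves (c). \qed

\end{document}
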